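\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Rank Rigidity in Negative Curvature without Ergodicity of the Frame Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, direct proof of Constantine's rank rigidity theorem. It states that a
compact, negatively curved manifold has constant curvature $-a^2$ if each of its geodesics
carries a parallel field spanning planes of curvature $-a^2$ with the velocity, provided
that the dimension is odd or that $-\Lambda^2<K<-\lambda^2$ with $\lambda/\Lambda>.93$.
Earlier proofs depend on ergodicity theorems for frame flows. Ours uses only textbook
properties of the geodesic flow, one Jacobi field computation and the degree of an explicit
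map of a sphere. The same construction handles odd and even dimensions, and it needs only
$\lambda/\Lambda>\sqrt{2/5}\approx .632$.
\end{abstract}


\section{Introduction}

A rank rigidity theorem identifies a manifold from the presence of a special vector field
along each geodesic. The model is the theorem of Ballmann \cite{Ballmann} and Burns and
Spatzier \cite{BS} in nonpositive curvature. It has analogues due to Hamenst\"adt
\cite{Ham} for $K\leq -1$ and to Shankar, Spatzier and Wilking \cite{SSW} for $K\leq 1$. In
each of these the special field realizes the upper curvature bound. Constantine \cite{Con}
found a result in negative curvature for which no extremality is needed. We prove it in the
following form.

\begin{mainthm}
Let $M$ be a compact manifold with $-\Lambda^2\leq K\leq-\lambda^2<0$. Assume that each
geodesic $\gamma$ carries a parallel field $w$ with $K(\dot\gamma(t),w(t))=-a^2$ for all
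$t$. If $\dim M$ is odd, or if $\lambda/\Lambda>\sqrt{2/5}$, then $K\equiv -a^2$.
\end{mainthm}

Since $\sqrt{2/5}<.93$, this contains Theorem 1 of \cite{Con}.

The proof in \cite{Con} uses absolute continuity of the stable and unstable foliations,
Brin's description of the ergodic components of the frame flow by the transitivity group
\cite{Brin}, and ergodicity of the 2-frame flow. That last ingredient comes from Brin and
Gromov \cite{BG} in odd dimensions and from the long comparison estimates of Brin and
Karcher \cite{BK} in even dimensions. Constantine later pointed out \cite{Con2} that the
theorem is immediate whenever the full frame flow is ergodic. The known cases of such
ergodicity have been extended by Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite{CLMS},
and a recent preprint of Zhang and Zhang \cite{ZZ} reaches $\lambda/\Lambda>1/2$. On this
route all the work lies in the ergodicity theorems, which use the classification of
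structure group reductions over spheres, non-abelian Liv\v{s}ic theory and twisted Pestov
identities. Connell, Nguyen and Spatzier \cite{CNS} treat quarter-pinched manifolds by a
different method, but require $-a^2$ to be the lower curvature bound.

We use none of these results. The proof has three steps. In section \ref{sec:function} we
show that the supremum of $|K+a^2|$ along orbits gives a Lipschitz invariant function on
2-frames. In section \ref{sec:jacobi} we find a rule for moving a frame $(v,w)$ inside a
single tangent space without changing the value of this function. The rule differs from
parallel translation on the round unit sphere at rate at most
\[
\varepsilon=\frac23\Big(\frac{\Lambda^2}{\lambda^2}-1\Big),
\]
and the pinching hypothesis says exactly that $\varepsilon<1$. In section \ref{sec:degree}
we move $v$ to $-v$ along all half great circles. A degree count shows that the final
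positions of $w$ fill an open set, and the theorem follows.

Several of the ideas are borrowed. Section \ref{sec:function} is a version of the arguments
of Hopf and Liv\v{s}ic. It uses recurrence for the same purpose as \cite[Lemma 3.1]{Con},
and it sums errors along asymptotic orbits as in \cite{Brin}. The rule of section
\ref{sec:jacobi} is the dynamical connection of \cite{Lef,CL}, restricted to one tangent
sphere. The topological obstruction in odd dimensions is that of Brin and Gromov. The
strategy of comparing holonomy with its constant curvature model, closely enough for a
topological argument to survive, is that of Brin and Karcher. The main simplification here
is to make the comparison infinitesimally on one tangent sphere, where it reduces to
integrating $e^{-\lambda|t|}$. Working with a Lipschitz function then removes the need for
the foliations of the frame flow, the transitivity group and ergodic theory.


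\section{Notation and background} \label{sec:background}

Throughout, $M$ is smooth, connected, compact and without boundary, and
$-\Lambda^2\leq K\leq-\lambda^2$ with $0<\lambda\leq\Lambda$. Theorem 1 is trivial for
surfaces, so we take $n=\dim M\geq3$. For $v\in T^1M$, let $\gamma_v$ be its geodesic,
$P_t$ parallel translation along $\gamma_v$ for time $t$, and $S_v$ the unit sphere of
$v^\perp$. The geodesic flow is $g_t$. The space of orthonormal pairs $(v,w)$ is $St_2M$,
and $F_t(v,w)=(g_tv,P_tw)$ is the 2-frame flow. Our sign convention is
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The letter $C$ denotes uniform constants which
may change from line to line.

Call a frame \emph{distinguished} if $K=-a^2$ along its whole $F_t$-orbit. Under the
hypothesis of Theorem 1 there is a distinguished frame over every $v$: take the normal
component of the given parallel field and normalize it.

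Using a partition of unity, embed the Euclidean vector bundle $TM$ isometrically in a
trivial bundle $M\times\mathbb{R}^N$. Fix a Riemannian distance $d$ on $T^1M$ and put
\[
d\big((v,w),(v',w')\big)=d(v,v')+|w-w'|.
\]
This is bi-Lipschitz equivalent to any Riemannian distance on $St_2M$.

We need three standard facts. The first two hold because $g_t$ is a topologically
transitive Anosov flow (see \cite{FH}). The third is the comparison estimate for stable and
unstable Jacobi fields (see \cite[Chapter IV, \S2]{Ballmann-book}).

\begin{itemize}
\item[(A)] \emph{Dense orbits.} Let $G$ be the invariant set of vectors whose orbits
accumulate at every point of $T^1M$, both as $t\to+\infty$ and as $t\to-\infty$. Then $G$
is dense.

\item[(B)] \emph{Local product structure.} There are $\delta,\kappa>0$ such that, if
$d(v,v')\leq r<\delta$, then for some $z\in T^1M$ and some $|\tau|\leq Cr$,
\[
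d(g_tz,g_tv)+d(g_{-t}z,g_{-t}g_\tau v')\leq Cre^{-\kappa t}\qquad(t\geq0).
\]

\item[(C)] \emph{Decaying Jacobi fields.} For $y\in v^\perp$ there are normal Jacobi fields
$J_y^+$ and $J_y^-$ along $\gamma_v$ with $J_y^\pm(0)=y$ and
\[
|J_y^\pm(t)|\leq e^{-\lambda|t|}|y|,\qquad
|(J_y^\pm)'(t)|\leq\Lambda e^{-\lambda|t|}|y|\qquad(\pm t\geq0).
\]
These fields and their derivatives are linear in $y$ and continuous in $(v,y)$.
\end{itemize}

Pinching enters through Berger's inequality, in the form given in \cite[Lemma 3.7]{BoK}. We
include the usual proof. Here and below, $\perp$ denotes the component orthogonal to the
first vector of the frame in question.

\begin{lemma} \label{lem:berger}
If $(v,w)\in St_2M$ and $y\in v^\perp$, then
$|(R(v,y)w)^\perp|\leq\varepsilon\lambda^2|y|$.
\end{lemma}

\begin{proof}
The curvature tensor
\[
R_0(x,y)z=R(x,y)z+\tfrac12(\Lambda^2+\lambda^2)
\big(\langle y,z\rangle x-\langle x,z\rangle y\big)
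\]
has sectional curvatures of absolute value at most $\beta=\frac12(\Lambda^2-\lambda^2)$.
Hence the symmetric operator $R_0(\cdot,y)y$ has norm at most $\beta|y|^2$. Applying this
to $y\pm z$ gives $|R_0(x,y)z+R_0(x,z)y|\leq2\beta$ for unit vectors $x,y,z$. By the Bianchi
identity,
\[
3R_0(x,y)z=\big[R_0(x,y)z+R_0(x,z)y\big]-\big[R_0(y,x)z+R_0(y,z)x\big],
\]
so $|R_0(x,y)z|\leq\frac43\beta=\varepsilon\lambda^2$. Finally, $R(v,y)w$ and $R_0(v,y)w$
differ by a multiple of $v$.
\end{proof}


\section{Invariant functions and distinguished frames} \label{sec:function}

We first convert the hypothesis of Theorem 1 into the existence of an invariant function.
Neither pinching nor the parity of $n$ plays a role here.

\begin{prop} \label{prop:function}
Suppose there is a distinguished frame over every $v\in T^1M$. Then there is an
$F_t$-invariant Lipschitz function $u\geq|K+a^2|$ on $St_2M$ which has a zero over every
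$v$.
\end{prop}

\begin{proof}
Let $f=|K+a^2|$, a Lipschitz function on $St_2M$, and set
\[
m=\sup_{t\in\mathbb{R}}f\circ F_t,\qquad m^\pm=\sup_{\pm t\geq0}f\circ F_t.
\]
For fixed $v$ these functions are continuous in $w$, because each $P_t$ is an isometry.

We claim that $m^+=m=m^-$ over $G$. Given $v\in G$, choose $t_k\to+\infty$ such that
$g_{t_k}v\to v$ and $P_{t_k}|_{v^\perp}$ converges to an isometry $h$ of $v^\perp$. For
every $t$ we have $f(F_t(v,hw))=\lim_kf(F_{t+t_k}(v,w))$, and therefore
\[
m(v,hw)\leq m^+(v,w)\leq m(v,w).
\]
The outer terms have the same integral over $w\in S_v$, so both inequalities are
equalities. The argument for $m^-$ is the same.

Next we show that $m$ is Lipschitz over $G$. Extended by zero on the orthogonal complement
of the tangent space, $P_1$ is an $N\times N$ matrix of norm one depending smoothly on $v$.
So for any two frames $(v,w)$ and $(z,y)$,
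\begin{equation} \label{eq:step}
|P_1w-P_1y|\leq|w-y|+C\,d(v,z),
\end{equation}
and likewise for $P_{-1}$. Let $b=(v,w)$ and $b'=(v',w')$ be frames over $G$ at distance
$r<\delta$, and take $z$ and $\tau$ from (B). Then $z\in G$, since it is forward asymptotic
to $v$ and backward asymptotic to $g_\tau v'$. Choose a frame $c$ over $z$ with
$d(c,b)\leq Cr$. Then also $d(c,F_\tau b')\leq Cr$. When we iterate (\ref{eq:step}), the
errors are bounded by a geometric series, by (B). Thus
\[
d(F_tc,F_tb)\leq Cr,\qquad d(F_{-t}c,F_{-t}F_\tau b')\leq Cr
\]
for integers $t\geq0$, and hence, as the flow is smooth, for all $t\geq0$. By the claim and
the invariance of $m$,
\[
|m(b)-m(b')|\leq|m^+(b)-m^+(c)|+|m^-(c)-m^-(F_\tau b')|\leq Cr.
\]
Since $m$ is bounded, such an estimate holds for $r\geq\delta$ as well.

The frames over $G$ are dense by (A), so the restriction of $m$ to them extends to a
Lipschitz function $u$ on $St_2M$. By continuity $u$ is invariant and $u\geq f$. Its zero
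set is compact and contains the distinguished frames over $G$, so it projects onto $T^1M$.
\end{proof}


\section{Invariant functions and Jacobi fields} \label{sec:jacobi}

An invariant Lipschitz function cannot vary in a direction that the flow contracts, in
either forward or backward time. Subtracting two such directions will give one in which the
footpoint stays still.

\begin{prop} \label{prop:turn}
For $v\in T^1M$ and $\xi\in v^\perp$ there is a skew-symmetric operator $A(v,\xi)$ on
$v^\perp$, continuous in $(v,\xi)$ and of norm at most $\varepsilon|\xi|$, with the
following property. Every $F_t$-invariant Lipschitz function $u$ is constant along each
$C^1$ curve of frames $(v(s),w(s))$ in a fixed tangent space that satisfies
\begin{equation} \label{eq:turn}
(w')^\perp=A(v,v')w.
\end{equation}
\end{prop}

\begin{proof}
Record the velocity of a curve of frames $(v(s),w(s))$ with footpoints $p(s)$ as
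\[
\Big(p',\ \frac{Dv}{ds},\ \Big(\frac{Dw}{ds}\Big)^{\!\perp}\Big)
\in T_pM\oplus v^\perp\oplus\{v,w\}^\perp.
\]
This identifies $T_{(v,w)}St_2M$ with the direct sum. Flowing the curve produces a
variation of $\gamma_v$ through geodesics, each with a parallel field. Commuting $D/ds$ and
$D/dt$, we see that the image of the velocity under $dF_t$ is $(J(t),J'(t),\eta(t))$, where
$J$ is a Jacobi field and
\begin{equation} \label{eq:eta}
\eta'=\big(R(\dot\gamma_v,J)P_tw\big)^\perp.
\end{equation}
For $y\in v^\perp$ define skew-symmetric operators on $v^\perp$ by
\[
I^\pm(y)w=\int_0^{\pm\infty}P_t^{-1}\big(R(\dot\gamma_v,J_y^\pm)P_tw\big)^\perp\,dt.
\]
By (C) and Lemma \ref{lem:berger} they are continuous in $(v,y)$ and have norm at most
$\varepsilon\lambda|y|$. By (C) and (\ref{eq:eta}), the tangent vectors
\[
\zeta^\pm=\big(y,\ (J_y^\pm)'(0),\ -I^\pm(y)w\big)
\]
satisfy $|dF_t\zeta^\pm|\to0$ as $t\to\pm\infty$.

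Put $Ly=(J_y^-)'(0)-(J_y^+)'(0)$. The inequalities
$|J_y^\pm(t)|^2\leq e^{-2\lambda|t|}|y|^2$ are equalities at $t=0$, and their one-sided
derivatives there give $\langle Ly,y\rangle\geq2\lambda|y|^2$. So $L$ is invertible on
$v^\perp$ and $\|L^{-1}\|\leq1/(2\lambda)$. Given $\xi$, take $y=L^{-1}\xi$ and define
\[
A(v,\xi)=I^+(y)-I^-(y).
\]
Then $A$ is continuous, $\|A(v,\xi)\|\leq2\varepsilon\lambda|y|\leq\varepsilon|\xi|$, and
\begin{equation} \label{eq:diff}
\big(0,\ \xi,\ A(v,\xi)w\big)=\zeta^--\zeta^+.
\end{equation}

Since $u$ need not be differentiable, we measure its variation by Clarke's generalized
directional derivative \cite{Clarke}. For a tangent vector $\zeta$ at a frame $b$, set, in
a chart,
\[
\|\zeta\|_u=\limsup_{x\to b,\ s\to0}\frac{|u(x+s\zeta)-u(x)|}{|s|}.
\]
Because $x$ is allowed to vary, this is a seminorm on each tangent space. A smooth local
diffeomorphism $\Phi$ satisfies $\Phi(x+s\zeta)=\Phi(x)+s\,d\Phi_b\zeta+o(s)$ as
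$(x,s)\to(b,0)$. As $u$ is Lipschitz and invariant, the seminorm is therefore independent
of the chart, preserved by $dF_t$, and bounded by $C|\zeta|$. Hence
\[
\|\zeta^\pm\|_u=\|dF_t\zeta^\pm\|_u\leq C|dF_t\zeta^\pm|\longrightarrow0
\qquad(t\to\pm\infty),
\]
and so $\|\zeta^--\zeta^+\|_u=0$. By (\ref{eq:diff}), the velocity of a solution of
(\ref{eq:turn}) always has seminorm zero. Thus $u(v(s),w(s))$ has derivative zero at every
$s$.
\end{proof}


\section{The degree argument} \label{sec:degree}

Fix a frame $(v,w)$ at $p\in M$. For $e\in S_v$, let
\[
v_e(s)=(\cos s)v+(\sin s)e,\qquad 0\leq s\leq\pi,
\]
be the half great circle from $v$ to $-v$ through $e$. For $0\leq\theta\leq1$, let
$W(s)\perp v_e(s)$ solve
\[
(W')^\perp=\theta A(v_e,v_e')W,\qquad W(0)=w,
\]
and put $\phi_\theta(e)=W(\pi)$. The left side of this equation is the covariant derivative
on the round sphere $T_p^1M$. In a parallel orthonormal frame along $v_e$, the equation is
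linear, with continuous skew-symmetric coefficient matrix of norm at most $\varepsilon$. In
that frame $W$ is therefore a unit vector moving with speed at most $\varepsilon$, and it
depends continuously on $(\theta,e)$. Consequently $\phi_\theta:S_v\to S_{-v}=S_v$ is a
homotopy, and
\begin{equation} \label{eq:close}
\angle\big(\phi_\theta(e),\phi_0(e)\big)\leq\pi\varepsilon.
\end{equation}

\begin{lemma} \label{lem:degree}
If $n$ is odd or $\varepsilon<1$, the image of $\phi_1$ contains a nonempty open subset of
$S_v$.
\end{lemma}

\begin{proof}
Parallel translation along $v_e$ on the round sphere sends $e$ to $-e$ and fixes
$\{v,e\}^\perp$. Hence
\[
\phi_0(e)=w-2\langle w,e\rangle e.
\]
Let $D=\{e\in S_v:\langle e,w\rangle\geq0\}$. The map $\phi_0$ sends $\partial D$ to $w$.
It maps the interior of $D$ diffeomorphically onto $S_v\setminus\{w\}$, with inverse
$x\mapsto(w-x)/|w-x|$.

If $n$ is odd, the antipodal map of $S_v\cong S^{n-2}$ preserves orientation. Since
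$\phi_0(-e)=\phi_0(e)$, the two hemispheres contribute equally and $\phi_0$ has degree
$\pm2$. So does $\phi_1$, which is therefore onto.

If $\varepsilon<1$, the set of $x\in S_v$ with $\angle(x,w)>\pi\varepsilon$ is open and
nonempty. By (\ref{eq:close}), such an $x$ never lies in $\phi_\theta(\partial D)$. The
degree of $\phi_\theta|_D$ over $x$ is thus independent of $\theta$, and it is $\pm1$ for
$\theta=0$. Hence $x\in\phi_1(D)$.
\end{proof}

The three steps now combine to give the theorem.

\begin{mainthm}
Let $M$ be a compact manifold with $-\Lambda^2\leq K\leq-\lambda^2<0$. Assume that each
geodesic $\gamma$ carries a parallel field $w$ with $K(\dot\gamma(t),w(t))=-a^2$ for all
$t$. If $\dim M$ is odd, or if $\lambda/\Lambda>\sqrt{2/5}$, then $K\equiv -a^2$.
\end{mainthm}

\begin{proof}
Take $u$ from Proposition \ref{prop:function}. Given $v\in T^1M$, choose $w$ with
$u(v,w)=0$. By Proposition \ref{prop:turn}, $u(-v,\phi_1(e))=0$ for every $e\in S_v$. Since
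$u\geq|K+a^2|$, the quadratic form
\[
x\longmapsto\langle R(x,v)v,x\rangle+a^2|x|^2
\]
on $v^\perp$ vanishes on the image of $\phi_1$. Either $n$ is odd or $\varepsilon<1$, so by
Lemma \ref{lem:degree} the form vanishes on a nonempty open cone, and hence identically.
Every plane containing $v$ thus has curvature $-a^2$.
\end{proof}


\section{Conclusion}

We close with two comments on the hypotheses. First, the distinguished fields were used
only to produce zeros of $u$. The zero set is compact and invariant, so it would suffice to
have such a field along a single geodesic $\gamma_v$ with $v\in G$.

Second, some pinching is necessary in even dimensions. Compact complex hyperbolic manifolds
have distinguished fields and $\lambda/\Lambda=1/2$. Our argument does not reach the range
$1/2<\lambda/\Lambda\leq\sqrt{2/5}$, where the conclusion follows from the ergodicity
theorem of \cite{ZZ}. It would be interesting to have an elementary proof in that range as
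well.


\end{document}
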